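\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\qg}{\mathfrak{q}}
\newcommand{\rg}{\mathfrak{r}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ur}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\di}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
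\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\grad}{grad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\Large\bf Determinant-type generators of classical $\Wc$-algebras in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simple Lie algebra $\g$, a nilpotent element $f$ and an irreducible representation $V$
give rise to a quasideterminant whose coefficients lie in the classical $\Wc$-algebra
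$\Wc(\g,f)$. The determinants of Molev and Ragoucy are particular cases. For every triple
$(\g,f,V)$ we give necessary and sufficient conditions for the coefficients to generate
$\Wc(\g,f)$ as a differential algebra, to generate it as a Poisson vertex algebra, and to
generate its field of fractions. A single quasideterminant provides free generators, for a
suitable $V$, if and only if $f$ is even and is not a principal nilpotent in type $D_{2k}$.
For the principal nilpotents in types $F_4$, $E_6$, $E_7$ and $E_8$ the representation of
smallest dimension is suitable.
\end{abstract}

\section{Introduction}

The {\it classical $\Wc$-algebra\/} $\Wc(\g,f)$ is a Poisson vertex algebra attached to a
simple Lie algebra $\g$ over $\CC$ and a nilpotent element $f\in\g$. For principal $f$ it
goes back to the work of Drinfeld and Sokolov \cite{ds} on equations of KdV type. We use the
definition for arbitrary $f$ given by De Sole, Kac and Valeri \cite{dskv:cw}.

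Molev and Ragoucy \cite{mr} considered the principal nilpotents in types $A$, $B$, $C$, $D$
and $G$. They proved that free generators of $\Wc(\g,f)$ can be chosen among the coefficients
of a single noncommutative determinant, with one extra element needed in type $D$. De Sole, Kac
and Valeri \cite{dskv:gl}, \cite{dskv:cl} subsequently attached a generalized quasideterminant
to any nilpotent $f$ and any representation $V$. They showed that its coefficients belong to
$\Wc(\g,f)$, and used the vector representations of the classical Lie algebras to compute
generators and to construct integrable hierarchies. In types $E$ and $F$, free field
expressions for the currents of the quantum principal $\Wc$-algebras were recently calculated
with computer assistance by Ide, Ito and Miyazaki \cite{iim}, with partial results for $E_7$
and $E_8$.

We find all triples $(\g,f,V)$, with $V$ irreducible, to which the generation theorem of
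\cite{mr} extends. Include $f$ in an $\sll_2$-triple $\{e,f,h\}$ and let $\g_0$ be the
centralizer of $h$. It acts on the top eigenspace $U$ of $h$ in $V$. Let $\ag\subset\g_0$ be
the orthogonal complement to the kernel of this action, and let $\m\subset\g$ be the
$\sll_2$-submodule generated by $\ag$. We prove that the coefficients of the quasideterminant
\begin{enumerate}
\item[(i)] generate $\Wc(\g,f)$ as a differential algebra if and only if $\m=\g$
(Theorem~\ref{thm:dif});
\item[(ii)] generate $\Wc(\g,f)$ as a Poisson vertex algebra if and only if $\m$ generates the
Lie algebra $\g$ (Theorem~\ref{thm:pva});
\item[(iii)] generate the differential field of fractions of $\Wc(\g,f)$ if and only if no
nontrivial automorphism of $\g$ fixes $\m$ pointwise (Theorem~\ref{thm:field}).
\end{enumerate}
In case (i) we write down free generators. We also show that a representation satisfying (i)
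exists precisely when $f$ is even and is not a principal nilpotent in type $D_{2k}$
(Theorem~\ref{thm:exist}). Thus the extra generator of \cite{mr} in type $D_n$ can be avoided
by a change of the irreducible representation exactly when $n$ is odd.

For principal $f$ the quasideterminant is a scalar pseudo-differential operator.
Theorem~\ref{thm:ef} and Proposition~\ref{prop:miura} give the generators and their Miura
images in the types $F_4$, $E_6$, $E_7$ and $E_8$ not covered in \cite{mr}. Moreover, for
principal $f$ and every $V$, the coefficients generate the field of invariants of the diagram
automorphisms which preserve $V$ (Corollary~\ref{cor:field}).

The construction of the operator and the fact that its coefficients lie in $\Wc(\g,f)$ are due
to \cite{dskv:gl}, \cite{dskv:cl}. The proof of (ii) adapts the idea of the vacuum preserving
algebra of Bowcock and Watts \cite{bw}; see also \cite{fot}. The proof of (iii) starts from the
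uniqueness of minimal realizations of linear systems, an idea of Kalman \cite{ka}.

\section{Definitions and preliminaries}

\subsection{Classical $\Wc$-algebras}

Let $\g$ be a simple Lie algebra of rank $n$ and let $(.|.)$ be a positive multiple of its
Killing form. Fix a nonzero nilpotent $f\in\g$ and an $\sll_2$-triple $\{e,f,h\}$ with span
$\sg$. Set $x=h/2$ and let $\g_j$, $j\in\frac12\ZZ$, be the eigenspaces of $\ad x$. Put
$\n=\g_{>0}$ and $\p=\g_{\leqslant1/2}$. The element $f$ is {\it even\/} if $\g_j=0$ for
$j\notin\ZZ$. An irreducible $\sll_2$-module of dimension $2m+1$ is said to have {\it spin\/}
$m$. We have $\g=\g^f\oplus[e,\g]=\g^e\oplus[f,\g]$.

Choose a Cartan subalgebra $\h\ni h$ and simple roots $\al_1,\dots,\al_n$, numbered as in
Bourbaki, with $\al_i(h)\geqslant0$. The simple coroots and the fundamental weights are $h_i$
and $\om_i$. We identify $\h^*$ with $\h$ by the form. We also fix a compact real form whose
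antilinear anti-involution $X\mapsto X^*$ satisfies $e^*=f$ and $h^*=h$. Finite-dimensional
$\g$-modules then carry Hermitian inner products for which $X^*$ is adjoint to $X$. For any
$*$-stable subspace $\kg\subset\g$ we have $\g=\kg\oplus\kg^\perp$.

For a subspace $\kg\subset\g$ let $\Vc(\kg)$ be the algebra of differential polynomials in a
basis of $\kg$, with the derivation $\di$. We write $P'=\di(P)$ and $P^{(r)}=\di^r(P)$. Let
$\{u_i\}$ and $\{u^i\}$ be dual homogeneous bases of $\g$. The $\la$-bracket
$\{X_\la Y\}=[X,Y]+(X|Y)\la$ extends to $\Vc(\g)$ by
\begin{equation}\label{master}
\{P_\la Q\}=\sum_{i,j,r,s}\frac{\di Q}{\di u_j^{(s)}}\,(\la+\di)^s
\big([u_i,u_j]+(u_i|u_j)(\la+\di)\big)(-\la-\di)^r\frac{\di P}{\di u_i^{(r)}}.
\end{equation}
Introduce the element
\[
A=1\ot f+\sum_{u_i\in\p}u_i\ot u^i\in\Vc(\p)\ot\g.
\]
In such tensor products the first factor is treated as a ring of scalars, while commutators,
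the form and representations refer to the second factor. Let $\rho:\Vc(\g)\to\Vc(\p)$ be the
differential algebra homomorphism with $\rho(X)=(A|X)$ for $X\in\g$. Following \cite{dskv:cw},
set
\[
\Wc=\Wc(\g,f)=\{P\in\Vc(\p)\ |\ \rho\{X_\la P\}=0\ \text{ for all }X\in\n\}.
\]
This is a Poisson vertex algebra with the bracket $\rho\{P_\la Q\}$.

Let $S$ be a graded complement to $[f,\g]$ in $\g$. Then $S\subset\g_{\geqslant0}$, and the
form makes $S$ dual to $\g^f$. Take dual homogeneous bases $\{v_j\}$ of $\g^f$ and $\{v^j\}$ of
$S$, and set $q=\sum_j v_j\ot v^j\in\Vc(\g^f)\ot S$. We need the following structure theorem;
see \cite[Corollary~4.1]{dskv:st} and \cite[Remark~3.4]{dskv:gl}.

\begin{prop}\label{prop:slice}
The differential algebra homomorphism $\sigma:\Vc(\p)\to\Vc(\g^f)$ defined by $\sigma(A)=f+q$
restricts to an isomorphism $\Wc\to\Vc(\g^f)$.\qed
\end{prop}

Unless stated otherwise we take $S=\g^e$. When we identify $\Wc$ with $\Vc(\g^f)$, we write $A$
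for $f+q$ and $\{P_\la Q\}$ for the bracket of $\Wc$. The algebra $\Wc$ is graded by
{\it weight\/}, where $v^{(r)}$ has weight $m+r+1$ for $v\in\g^f_{-m}$. Let $I$ be the ideal
spanned by the elements of positive weight. The {\it linear term\/} of an element of $I$ is its
class in
\[
I/(I^2+\di I)\cong\g^f.
\]
By induction on the weight, homogeneous elements of $I$ generate the differential algebra $\Wc$
if and only if their linear terms span $\g^f$. If the linear terms form a basis, then these
elements are {\it free generators\/}: together with their derivatives they are algebraically
independent.

\subsection{Quasideterminants}

Let $V$ be a finite-dimensional irreducible $\g$-module with highest weight $\mu\ne0$. The
largest eigenvalue of $h$ in $V$ is $d=\mu(h)$, and the corresponding eigenspace $U$ is an
irreducible $\g_0$-module. Let $\iota:U\to V$ be the inclusion. Let $\pi:V\to U$ be the map
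which vanishes on all eigenspaces of $h$ except the lowest one and satisfies $\pi f^d\iota=1$.
Note that
\begin{equation}\label{topbot}
\n\,\iota=0,\qquad \pi\,\n=0,\qquad x\,\iota=\tfrac d2\,\iota,\qquad \pi\,x=-\tfrac d2\,\pi.
\end{equation}

Set $\nabla=\di+A$ and let $\nabla^k1$ denote the constant term of the differential operator
$\nabla^k$. In the algebra of $\End V$-valued pseudo-differential operators we have
$\nabla^{-1}=\sum_{k\geqslant0}(-1)^k(\nabla^k1)\,\di^{-k-1}$. Hence
\begin{equation}\label{inv}
(-1)^d\,\pi\nabla^{-1}\iota=\sum_{k\geqslant0}(-1)^kH_k\,\di^{-d-1-k},\qquad
H_k=\pi\,(\nabla^{d+k}1)\,\iota,\qquad H_0=1.
\end{equation}
The inverse operator
\begin{equation}\label{D}
D=(-1)^d\big(\pi\nabla^{-1}\iota\big)^{-1}=\di^{d+1}+w_1\,\di^{d}+w_2\,\di^{d-1}+\cdots
\end{equation}
is, up to normalization, the generalized quasideterminant of \cite{dskv:cl}. The coefficients
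$w_k$ and $H_k$ lie in $\Vc(\p)\ot\End U$.

For a pseudo-differential operator $P=P(\di)$ put $P^+=P(\di+\la)$. For a $\g$-valued element
$\xi$ put $\nabla_\la\xi=\la\xi+\xi'+[A,\xi]$.

\begin{lem}\label{lem:gauge}
Let $\mathcal R$ be $\Vc(\p)$ or $\Vc(\g^f)$. Suppose that a derivation
$\delta:\mathcal R\to\mathcal R[\la]$ satisfies $\delta\di=(\la+\di)\delta$ and
$\delta A=\nabla_\la\xi$ for some $\xi\in\mathcal R[\la]\ot\g$. Then, with $\delta$ acting on
the coefficients,
\[
\delta(\nabla^{-1})=(\nabla+\la)^{-1}\xi-\xi\,\nabla^{-1}.
\]
The same holds with $\la$ set equal to $0$.
\end{lem}

\begin{proof}
The rule $\delta(PQ)=\delta(P)Q+P^+\delta(Q)$ gives
$\delta(\nabla^{-1})=-(\nabla+\la)^{-1}\delta(A)\nabla^{-1}$. It remains to substitute
$\delta A=(\nabla+\la)\circ\xi-\xi\circ\nabla$.
\end{proof}

For $X\in\n$ the lemma applies to $\delta=\rho\{X_\la\,\cdot\,\}$ with $\xi=X$, and
\eqref{topbot} gives $\delta(D^{-1})=0$. This recovers the result of \cite{dskv:cl} that the
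matrix entries of the $w_k$ and $H_k$ belong to $\Wc$. Their images under $\sigma$ are given by
\eqref{inv} and \eqref{D} with $A=f+q$, and they have weight $k$. We denote by $\Wc_V$ the
differential subalgebra of $\Wc$ generated by the entries of all $w_k$, or equivalently, of all
$H_k$.

\subsection{The module $\m$}

Let $\ag$ be the orthogonal complement in $\g_0$ to the kernel of the action of $\g_0$ on $U$.
Explicitly, $\ag$ is spanned by $\mu\in\h$ and those simple ideals of $\g_0$ which are not
orthogonal to $\mu$. Let $\m\subset\g$ be the $\sg$-submodule generated by $\ag$. Both $\ag$
and $\m$ are $*$-stable.

Define the $\g$-module homomorphism $\pr:\End V\to\g$ by $(\pr B\,|X)=\tr BX$. Endomorphisms of
a subspace of $V$ will be extended by zero on its Hermitian complement. Then $\pr(\End U)=\ag$.

\begin{lem}\label{lem:comp}
Let $\kg\supset\sg$ be a $*$-stable subalgebra of $\g$ and set $V_\kg=\Ur(\kg)\,U$. Then
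$\End U$ generates $\End V_\kg$ as a $\kg$-module. Hence $\pr(\End V_\kg)$ is the
$\kg$-submodule of $\g$ generated by $\ag$.
\end{lem}

\begin{proof}
We have $V_\kg=\Ur(\kg_{<0})\,U$ and, taking adjoints, $V_\kg^*=\Ur(\kg_{>0})\,U^*$. Since
$\kg_{>0}$ annihilates $U$, the submodule generated by $U\ot U^*$ contains $U\ot V_\kg^*$. The
latter subspace generates $V_\kg\ot V_\kg^*$.
\end{proof}

The space $V_\sg$ is the $\sg$-isotypic component of $V$ of spin $d/2$. We let $p$ denote the
orthogonal projector onto $V_\sg$. By the lemma, $\pr(\End V_\sg)=\m$.

\section{Generators of $\Wc(\g,f)$ as a differential algebra}

\subsection{Determinant-type generators}

For an integer $m\geqslant0$ set $\g_0^{[m]}=(\ad f)^m\g^e_m$. This is the eigenspace of the
operator $\Omega=\ad e\,\ad f$ in $\g_0$ with the eigenvalue $m(m+1)$, and it is $*$-stable.
Let $q_m$ be the component of $q$ in $\Wc\ot\g^e_m$.

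\begin{prop}\label{prop:lin}
There are positive constants $\gamma_m$ such that
\begin{equation}\label{lin}
w_{m+1}\equiv(-1)^mH_{m+1}\equiv\gamma_m\,(\ad f)^mq_m\big|_U\mod(I^2+\di I).
\end{equation}
The linear terms of the entries of all $w_k$ span $\g^f\cap\m$.
\end{prop}

\begin{proof}
The first congruence follows from $DD^{-1}=1$. By \eqref{inv},
\[
H_{m+1}\equiv\sum_{a+b=d+m}\pi f^aq_mf^b\iota.
\]
Write $V_\sg=U\ot R$, where $R$ has spin $d/2$. For $X\in\g^e_m$ the operator $pXp$ has degree
$m$ and commutes with $e$, so $pXp=B\ot e^m$ with $B\in\End U$. Therefore
\[
\sum_{a+b=d+m}\pi f^aXf^b\iota=\tr_R(f^me^m)\,B,\qquad (\ad f)^mX\big|_U=(-1)^m\beta_m\,B,
\]
where $\beta_m$ is the eigenvalue of $e^mf^m$ on the highest vector of $R$. The numbers
$\tr_R(f^me^m)$ and $\beta_m$ are both positive for $m\leqslant d$ and both zero for $m>d$.
This proves \eqref{lin}.

Thus an element $X\in\g^e_m$, $m\in\frac12\ZZ$, is orthogonal to all the linear terms if and
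only if either $m\notin\ZZ$ or $(\ad f)^mX$ annihilates $U$. This means that the $\sg$-module
generated by $X$ is orthogonal to $\ag$, that is, $X\in\m^\perp$. The last claim now follows
from the decomposition $\g=\m\oplus\m^\perp$.
\end{proof}

\begin{thm}\label{thm:dif}
The following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $\Wc_V=\Wc(\g,f)$;
\item[\rm(b)] $\m=\g$;
\item[\rm(c)] $f$ is even, and for each $m$ no nonzero element of $\g_0^{[m]}$ annihilates $U$.
\end{enumerate}
If they hold, then the elements $\tr_U(z\,w_{m+1})$, where $m\geqslant0$ and $z$ runs over a
basis of $\g_0^{[m]}$, are free generators of $\Wc(\g,f)$. The same is true for the elements
$\tr_U(z\,H_{m+1})$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:lin}, condition (a) means that $\g^f\subset\m$, which is (b). The
description of $\g^e\cap\m^\perp$ in the proof of that proposition shows that (b) is equivalent
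to (c). If (c) holds, then $\tr_U(zz^*)>0$ for all nonzero $z\in\g_0^{[m]}$, so the trace form
of $U$ is nondegenerate on $\g_0^{[m]}$. By \eqref{lin}, the linear terms of either family form
a basis of $\g^f$.
\end{proof}

\subsection{Choice of the representation}

Suppose that $f$ is even, so that the labels $l_i=\al_i(h)$ are $0$ or $2$. Write
$h=\sum c_ih_i$; all $c_i$ are positive. Let $\z\subset\h$ be the center of $\g_0$ and set
$\z^{[m]}=\z\cap\g_0^{[m]}$.

\begin{lem}\label{lem:rec}
If $z=\sum z_ih_i\in\z^{[m]}$ and $\ka=m(m+1)$, then
\begin{equation}\label{rec}
2\,c_i\,\al_i(z)=l_i\,\ka\,z_i,\qquad i=1,\dots,n.
\end{equation}
\end{lem}

\begin{proof}
If $l_i=0$, then both sides vanish. If $l_i=2$, then $[\om_i,e]$ is a sum of root vectors whose
roots agree with $\al_i$ on $\z$. Hence
\[
\ka\,z_i=(\om_i\,|\,[e,[f,z]])=([z,[\om_i,e]]\,|\,f)=\al_i(z)\,(\om_i|h)=c_i\,\al_i(z).
\qedhere
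\]
\end{proof}

The $i$-th equation \eqref{rec} involves only $z_i$ and the coordinates at the neighbors of $i$
in the Dynkin diagram, and the latter occur with nonzero coefficients. So zeros
{\it propagate\/}: if $z$ vanishes at $i$ and at all its neighbors but one, then it vanishes at
that neighbor too.

\begin{thm}\label{thm:exist}
An irreducible representation $V$ with $\Wc_V=\Wc(\g,f)$ exists if and only if $f$ is even and
is not a principal nilpotent in type $D_{2k}$, $k\geqslant2$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:dif} we may assume that $f$ is even. Since $\z$ acts on $U$ by scalars,
condition (c) requires $\dim\z^{[m]}\leqslant1$ for all $m$. Conversely, suppose these
inequalities hold. Choose a regular dominant integral weight $\mu$ which is not orthogonal to
any of the nonzero spaces $\z^{[m]}$. The kernel of the action of $\g_0$ on $U$ is then
$\z\cap\mu^\perp$, so (c) holds.

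For principal $f$, the dimension of $\z^{[m]}$ is the multiplicity of $m$ as an exponent of
$\g$ \cite{ko}, and a repeated exponent occurs exactly in type $D_{2k}$. It remains to show that
$\dim\z^{[m]}\geqslant2$ is possible only for principal $f$.

Assume this inequality. For each end node there is a nonzero $z\in\z^{[m]}$ vanishing at it. By
propagation this is impossible if the diagram is a chain, so $\g$ is of type $D$ or $E$. Such a
$z$ vanishes on the whole arm containing the end node and at the branch node. Again by
propagation, its restriction to each of the two other arms is nonzero. Therefore, for every
arm, the equations \eqref{rec} at the nodes of that arm have a nonzero solution with the branch
coordinate set to zero. For an arm consisting of one node $i$ this gives
\begin{equation}\label{short}
l_i=2,\qquad \ka=2c_i.
\end{equation}

In type $D_n$ we get $l_{n-1}=l_n=2$. So the eigenvalue $0$ of $h$ in $\CC^{2n}$ has
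multiplicity two. As $f$ is even, $\CC^{2n}=R_1\oplus R_2$ is a sum of two irreducible
$\sg$-modules of integer spin. Let $y_1\in R_1$ and $y_2\in R_2$ be nonzero vectors of weight
zero. The element $z$ vanishing at the nodes $1,\dots,n-2$ is proportional to $h_n-h_{n-1}$.
Under $\oa_{2n}\cong\Lambda^2\CC^{2n}$ it corresponds to a multiple of
$y_1\ot y_2\in R_1\ot R_2$. Modulo $\CC\,y_1\ot y_2$ we have
\[
\Omega(y_1\ot y_2)\equiv ey_1\ot fy_2+fy_1\ot ey_2.
\]
This vanishes only if $R_1$ or $R_2$ is trivial, and then $f$ is principal.

In type $E$, relation \eqref{short} gives $l_2=2$ and $\ka=2c_2=c_4+2$. The equations
$\al_1(h)=l_1$ and $\al_3(h)=l_3$ give $3c_1=c_4+2l_1+l_3$ and $3c_3=2c_4+l_1+2l_3$. The
condition for the arm $\{1,3\}$ is
\[
\Big(2-\frac{l_1\ka}{2c_1}\Big)\Big(2-\frac{l_3\ka}{2c_3}\Big)=1.
\]
For $(l_1,l_3)=(0,0)$ it reads $4=1$. For $(2,0)$ and $(2,2)$ it forces $c_4=0$, which is
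impossible. Thus $(l_1,l_2,l_3)=(0,2,2)$. No weighted Dynkin diagram of type $E_6$, $E_7$ or
$E_8$ has these labels; see the tables in \cite[Sec.~8.4]{cm}.
\end{proof}

\section{Generators of $\Wc(\g,f)$ in types $E$ and $F$}\label{sec:ef}

In this section $f=f_1+\dots+f_n$ is principal, where $f_i$ is a root vector for $-\al_i$. Then
$\g_0=\h$, $\dim U=1$ and $\ag=\CC\mu$, so $D$ is a scalar operator. By \eqref{rec}, the matrix
of $\Omega$ in the basis $h_1,\dots,h_n$ is $[c_i\,\al_i(h_j)]$. Theorem~\ref{thm:dif} says that
$\Wc_V=\Wc$ if and only if $\mu(z)\ne0$ for every eigenvector $z$ of this matrix. For
$\mu=\om_i$ the condition is $z_i\ne0$.

\begin{thm}\label{thm:ef}
Let $\mu$ be a positive multiple of one of the following weights:
\begin{enumerate}
\item[\rm(a)] $\om_1$ or $\om_n$ in types $A_n$, $B_n$, $C_n$ and $G_2$;
\item[\rm(b)] $\om_{n-1}$ or $\om_n$ in type $D_n$ with odd $n$;
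\item[\rm(c)] any fundamental weight in types $F_4$, $E_7$ and $E_8$, or
$\om_1,\om_3,\om_5,\om_6$ in type $E_6$.
\end{enumerate}
Then the coefficients $w_{m+1}$, where $m$ runs over the exponents of $\g$, are free generators
of $\Wc(\g,f)$. In particular, we have the following families of free generators.
\[
\begin{array}{c|c|c|l}
\g&\dim V&\text{order of }D&\text{generators}\\ \hline
F_4&26&17&w_2,w_6,w_8,w_{12}\\
E_6&27&17&w_2,w_5,w_6,w_8,w_9,w_{12}\\
E_7&56&28&w_2,w_6,w_8,w_{10},w_{12},w_{14},w_{18}\\
E_8&248&59&w_2,w_8,w_{12},w_{14},w_{18},w_{20},w_{24},w_{30}
\end{array}
\]
\end{thm}

\begin{proof}
Let $z$ be an eigenvector of $\Omega$ with the eigenvalue $\ka$. If the diagram is a chain, then
$z$ cannot vanish at an end node. This proves (a).

In (b), suppose that $z_n=0$. Then $z_{n-2}=0$ and $z_{n-1}\ne0$, so $\ka=2c_{n-1}$. This
eigenvalue is simple and its eigenvector is $h_n-h_{n-1}$, a contradiction. The node $n-1$ is
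treated in the same way.

For (c) we use the following data.
\[
\begin{array}{c|l|l}
\g&c_1,\dots,c_n&\text{eigenvalues of }\Omega\\ \hline
F_4&22,42,30,16&2,30,56,132\\
E_6&16,22,30,42,30,16&2,20,30,56,72,132\\
E_7&34,49,66,96,75,52,27&2,30,56,90,132,182,306\\
E_8&92,136,182,270,220,168,114,58&2,56,132,182,306,380,552,870
\end{array}
\]
For a set of nodes $\Sigma$ let $\chi^{}_\Sigma(t)$ be the characteristic polynomial of the
corresponding principal submatrix of $\Omega$. Suppose that $z_j=0$ and that $\Sigma$ is a
connected component of the diagram with the node $j$ removed. Then either $z$ vanishes on
$\Sigma$ or $\chi^{}_\Sigma(\ka)=0$.

For every end node $i$, the root $2c_i$ of $\chi^{}_{\{i\}}$ is not an eigenvalue of $\Omega$.
In type $F_4$, the vanishing of $z_2$ or $z_3$ therefore implies vanishing at an end node, which
is impossible. In type $E_6$, if $z_3=0$ then $z_1=0$. If $z_1=0$, then $z_3=z_4=0$, hence
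$z_2=0$ and $z=0$. The nodes $5$ and $6$ are symmetric to these.

In types $E_7$ and $E_8$ we also need the polynomials
\begin{align*}
E_7:\quad&\chi^{}_{\{1,3\}}=t^2-200\,t+6732,\qquad\ \ \chi^{}_{\{6,7\}}=t^2-158\,t+4212,\\
E_8:\quad&\chi^{}_{\{1,3\}}=t^2-548\,t+50232,\qquad \chi^{}_{\{7,8\}}=t^2-344\,t+19836,\\
&\chi^{}_{\{6,7,8\}}=t^3-680\,t^2+116268\,t-4443264.
\end{align*}
The quadratic polynomials have no rational roots. The only eigenvalues dividing
$4443264=2^7\cdot3^2\cdot7\cdot19\cdot29$ are $2$ and $56$, and they are not roots of the cubic.
So if $z_4=0$, then $z$ vanishes on the arms $\{2\}$ and $\{1,3\}$, and hence $z=0$. If $z_j=0$
for a node $j$ on an arm, then $z$ vanishes on the part of the arm beyond $j$, and propagation
gives $z_4=0$. Thus all coordinates of $z$ are nonzero.
\end{proof}

Let $\phi:\Vc(\p)\to\Vc(\h)$ be the differential algebra homomorphism which is the identity on
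$\h$ and annihilates $\g_{<0}$. Its restriction to $\Wc$ is the Miura transformation, which is
injective; see \cite{ds} and \cite[Sec.~2.2]{mr}.

\begin{prop}\label{prop:miura}
We have
\[
\phi(D)^{-1}=\sum_{i_1,\dots,i_d=1}^n\big(\pi f_{i_d}\cdots f_{i_1}\iota\big)\,
(\di+\mu_d)^{-1}\cdots(\di+\mu_1)^{-1}(\di+\mu_0)^{-1},
\]
where $\mu_k=\mu-\al_{i_1}-\dots-\al_{i_k}$ is regarded as an element of $\h\subset\Vc(\h)$.
\end{prop}

\begin{proof}
The operator $\phi(\nabla)-f$ acts on the weight space of weight $\nu$ as $\di+\nu$. Expand
$\phi(\nabla)^{-1}$ as a geometric series in $f$. Only the term of degree $d$ contributes to
\eqref{inv}.
\end{proof}

For the vector representations in types $A$, $B$, $C$ and the seven-dimensional representation
of $G_2$, the sum has one nonzero term, so $\phi(D)=(\di+\mu_0)\cdots(\di+\mu_d)$. For the
vector representation in type $D$ there are two terms, which combine by the identity
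\[
\tfrac12\big((\di+\nu)^{-1}+(\di-\nu)^{-1}\big)=(\di-\nu)^{-1}\,\di\,(\di+\nu)^{-1}.
\]
These are the Miura images of the determinants of \cite{mr}, with $\gl_N$ replaced by $\sll_N$
in type $A$. As $\phi$ is injective on $\Wc$, those determinants are particular cases of
\eqref{D}.

\section{Generators of $\Wc(\g,f)$ as a Poisson vertex algebra}

We first express the bracket of $\Wc=\Vc(\g^f)$ through gauge transformations preserving the
slice. This description is well known; cf. \cite{bfofw} and \cite{dskv:st}. For $P\in\Wc$ set
\[
\grad P=\sum_{j,r}(-\la-\di)^r\frac{\di P}{\di v_j^{(r)}}\ot v_j\in\Wc[\la]\ot\g^f.
\]
There is a unique element $\xi_P=\xi_P(\la)\in\Wc[\la]\ot\g$ such that
\begin{equation}\label{xi}
\xi_P-\grad P\in\Wc[\la]\ot[e,\g]\qquad\text{and}\qquad\nabla_\la\xi_P\in\Wc[\la]\ot\g^e.
\end{equation}
Indeed, $\ad f:[e,\g]\to\g/\g^e$ is bijective. So the second condition in degree $j$ expresses
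the $[e,\g]$-part of the component of $\xi_P$ of degree $j+1$ through the components of degree
at most $j$.

\begin{lem}\label{lem:br}
We have $\{P_\la\,q\}=\nabla_\la\xi_P$.
\end{lem}

\begin{proof}
Choose the basis $\{u_i\}$ of $\p$ to consist of the $v_j$ and a basis of $\p\cap[e,\g]$. The
map $\sigma$ sets the latter variables to zero. Let $\wt P,\wt Q\in\Wc\subset\Vc(\p)$ correspond
to $P,Q\in\Vc(\g^f)$. Put
\[
\xi=\sum_{i,r}(-\la-\di)^r\sigma\Big(\frac{\di\wt P}{\di u_i^{(r)}}\Big)\ot u_i,\qquad
d\wt Q(\eta)=\sum_{i,r}\sigma\Big(\frac{\di\wt Q}{\di u_i^{(r)}}\Big)(\la+\di)^r(u_i|\eta).
\]
Then $\xi$ satisfies the first condition in \eqref{xi}. By \eqref{master},
\[
\{P_\la Q\}=d\wt Q(\nabla_\la\xi)\qquad\text{and}\qquad
\sigma\rho\{\wt P_\la X\}=(X|\nabla_\la\xi),\quad X\in\g.
\]
The last expression vanishes for $X\in\n$ by skewsymmetry, so $\nabla_\la\xi$ takes values in
$\g_{\geqslant0}$. Hence we can find, degree by degree, an element $\nu\in\Wc[\la]\ot\n$ such
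that $\nabla_\la(\xi+\nu)$ takes values in $\g^e$. Since $\n\subset[e,\g]$, we have
$\xi+\nu=\xi_P$.

For $X\in\n$ and $c\in\Wc[\la]$, formula \eqref{master} shows that $d\wt Q(\nabla_\la(c\ot X))$
is obtained from $\sigma\rho\{X_\la\wt Q\}=0$ by replacing $\la$ with $\la+\di$ and applying the
result to $c$. So $d\wt Q(\nabla_\la\nu)=0$ and $\{P_\la Q\}=d\wt Q(\nabla_\la\xi_P)$. For
$Q=v_j$ the right hand side equals $(v_j|\nabla_\la\xi_P)$.
\end{proof}

Let $\Bc_V$ denote the Poisson vertex subalgebra of $\Wc$ generated by $\Wc_V$. It is graded by
weight. Let $E\subset\g^f$ be the space of linear terms of the elements of $\Bc_V\cap I$.

\begin{lem}\label{lem:qp}
For any $a\in E$ there exists $P\in\Bc_V$ with $P\equiv a\mod I^2$.
\end{lem}

\begin{proof}
Consider the Virasoro element $T=\frac12(A|A)$. We have $\grad T=f+q_0$, and a direct check of
\eqref{xi} gives
\begin{equation}\label{vir}
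\xi_T=A-\la x-\tfrac12\la^2e,\qquad
\{T_\la\,q\}=q'+\la\big(q+[x,q]\big)-\tfrac12\la^3e.
\end{equation}
Substitute $A=\nabla-\di$ in $\xi_T$ and apply Lemma~\ref{lem:gauge} and \eqref{topbot}. We get
\[
\{T_\la D^{-1}\}=\big(\di-\tfrac d2\la\big)D^{-1}-(D^{-1})^+\big(\di+\la+\tfrac d2\la\big).
\]
Thus $\{T_\la\Wc_V\}\subset\Wc_V[\la]$. The Leibniz rule and the Jacobi identity then imply
$\{T_\la\Bc_V\}\subset\Bc_V[\la]$.

Let $\theta$ be the coefficient of $\la^2/2$ in $\{T_\la\,\cdot\,\}$. It is a derivation
preserving $\Bc_V$. By \eqref{vir}, we have $\theta\,v^{(r)}=r(r+2m+1)\,v^{(r-1)}$ for
$v\in\g^f_{-m}$, so $\theta$ also preserves $I^2$. Let $P\in\Bc_V$ have weight $\Delta>0$ and
write $P\equiv\sum_r a_r^{(r)}$ modulo $I^2$, where $a_r\in\g^f$ and
$0\leqslant r\leqslant\Delta-1$. The operator $\di\theta$ multiplies the $r$-th term by
$r(2\Delta-r-1)$, which vanishes only for $r=0$. Applying a suitable polynomial in $\di\theta$
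to $P$, we obtain an element of $\Bc_V$ congruent to $a_0$.
\end{proof}

\begin{thm}\label{thm:pva}
We have $\Bc_V=\Wc(\g,f)$ if and only if $\m$ generates the Lie algebra $\g$. Equivalently,
$\sg$ and $\ag$ generate $\g$.
\end{thm}

\begin{proof}
Let $\kg$ be the subalgebra generated by $\sg$ and $\ag$. The subalgebra generated by $\m$ is a
nonzero ideal of $\kg$. Since $\g$ is simple, the two conditions are equivalent.

Suppose that $\kg\ne\g$. The subalgebra $\kg$ is $*$-stable, so $\g=\kg\oplus\kg^\perp$. Let $J$
be the differential ideal of $\Wc$ generated by $\g^f\cap\kg^\perp\ne0$, and consider the proper
differential subalgebra
\[
\Bc=\Vc(\g^f\cap\kg)\oplus J^2.
\]
We will show that $\Bc_V\subset\Bc$. Write $A=A_0+A_1$ with $A_0\in\Vc(\g^f\cap\kg)\ot\kg$ and
$A_1\in J\ot\kg^\perp$. The orthogonal projector $p_\kg$ onto $V_\kg$ commutes with $\kg$ and
satisfies $p_\kg\iota=\iota$ and $\pi p_\kg=\pi$. Lemma~\ref{lem:comp} gives
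$\pr(\End V_\kg)\subset\kg$, that is, $p_\kg\kg^\perp p_\kg=0$. So the terms of $H_k$ which are
linear in $A_1$ vanish, and $\Wc_V\subset\Bc$.

The space $\Lc=(\Bc[\la]\ot\kg)\oplus(J[\la]\ot\kg^\perp)$ is a $\di$-stable Lie algebra
containing $A$. If $P\in\Bc$, then $\grad P\in\Lc$. Since $\kg$ and $\kg^\perp$ are
$\sg$-submodules, the recursion solving \eqref{xi} gives $\xi_P\in\Lc$. By Lemma~\ref{lem:br},
$\{P_\la\,q\}\in\Lc$. Hence $\{P_\la\,\cdot\,\}$ maps $\g^f\cap\kg$ into $\Bc[\la]$ and $J$ into
$J[\la]$. It follows that $\Bc$ is closed under the $\la$-bracket, and so $\Bc_V\subset\Bc$.

For the converse it is enough to prove that the $\sg$-submodule generated by $E$ is a Lie
subalgebra. Indeed, this submodule contains $\m$ by Proposition~\ref{prop:lin}. If $\m$
generates $\g$, it will follow that $E=\g^f$ and $\Bc_V=\Wc$.

Take nonzero elements $a_0\in E\cap\g_{-k}$ and $b_0\in E\cap\g_{-l}$ with $k\leqslant l$.
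Extend them to weight bases $a_0,\dots,a_{2k}$ and $b_0,\dots,b_{2l}$ of the irreducible
$\sg$-modules which they generate, so that $[f,a_i]=a_{i-1}$ and $[f,b_j]=b_{j-1}$. The tensor
product of these modules is generated by the lowest vectors $\sum_{i+j=r}(-1)^ia_i\ot b_j$ with
$0\leqslant r\leqslant2k$. So we need to show that
\begin{equation}\label{cg}
\sum_{i+j=r}(-1)^i[a_i,b_j]\in E,\qquad 0\leqslant r\leqslant2k.
\end{equation}
These elements lie in $\g^f$, so it suffices to check that they are orthogonal to every
$y\in\g^e$ which is orthogonal to $E$.

Given such $y$, define a homomorphism $\ev:\Wc\to\CC[\ve]/(\ve^2)$ by $\ev q=\ve y$ and
$\ev\circ\,\di=0$. Then $\ev\Bc_V=\CC$. By Lemma~\ref{lem:qp} there are $P,Q\in\Bc_V$ congruent
to $a_0$ and $b_0$ modulo $I^2$. Write $\ev\xi_P(\la)=\xi_0+\ve\xi_1$ and
$\ev\xi_Q(-\la)=\eta_0+\ve\eta_1$ with $\xi_i,\eta_i\in\g[\la]$. Solving \eqref{xi} modulo $I$,
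we find
\[
\xi_0=\sum_{i=0}^{2k}(-\la)^ia_i,\qquad \eta_0=\sum_{j=0}^{2l}\la^jb_j.
\]
Since $[e,\g]$ is orthogonal to $\g^e$, Lemma~\ref{lem:br} gives
\[
\ev\{P_\la Q\}=\big(\eta_0+\ve\eta_1\,\big|\,(\la+\ad f+\ve\ad y)(\xi_0+\ve\xi_1)\big).
\]
The coefficient of $\ve$ must vanish, so
\[
\big(y\,\big|\,[\xi_0,\eta_0]\big)+\big(\eta_1\,\big|\,(\la+\ad f)\xi_0\big)
+\big((\la-\ad f)\eta_0\,\big|\,\xi_1\big)=0.
\]
Here $(\la+\ad f)\xi_0=\pm\la^{2k+1}a_{2k}$ and $(\la-\ad f)\eta_0=\la^{2l+1}b_{2l}$. Therefore
$(y\,|\,[\xi_0,\eta_0])$ is divisible by $\la^{2k+1}$, which proves \eqref{cg}.
\end{proof}

\begin{cor}\label{cor:pva}
Let $f$ be principal and $n\geqslant2$. Then $\Bc_V\ne\Wc(\g,f)$ exactly in the following cases:
$\mu$ is fixed by a nontrivial diagram automorphism; $\mu$ is proportional to $h$; $\g$ is of
type $B_3$ and $(\mu|\al_1)=(\mu|\al_3)$.
\end{cor}

\begin{proof}
The subalgebra generated by $\sg$ and $\mu$ is $*$-stable and has zero center, so it is
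semisimple. By Dynkin's classification \cite{dy} (see also \cite[Sec.~13]{fg}), a proper
semisimple subalgebra containing the principal $\sg$ either equals $\sg$, or is fixed pointwise
by a nontrivial diagram automorphism, or is the subalgebra of type $G_2$ in $\oa_7$. The last
one meets $\h$ in the plane $\al_1=\al_3$.
\end{proof}

\section{Generators of the field of fractions}

Let $K$ and $K_V$ be the fields of fractions of $\Wc$ and $\Wc_V$. Let $\Gamma$ be the group of
all automorphisms of $\g$ which fix $\m$ pointwise.

Regard $\g$ as a subalgebra of $\End V$, and let $G\subset\GL(V)$ be the corresponding connected
group. The group $\SL_2$ acts on $V$ through $\sg$. The normalizer $N$ of $\g$ in $\GL(V)$ is a
reductive group with the identity component $\CC^\times G$. Set
\[
C=\{c\in N\ |\ cp=pc=p\},\qquad \rg=\{X\in\g\ |\ Xp=pX=0\}.
\]
Then $\rg$ is the Lie algebra of $C\cap G$.

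\begin{lem}\label{lem:C}
Conjugation defines an isomorphism $C\to\Gamma$. If $\rg=0$, then $\Gamma$ fixes $\sg$
pointwise, acts faithfully on $\Wc$, and $K_V\subset K^\Gamma$.
\end{lem}

\begin{proof}
Conjugation by $c\in C$ fixes $\End V_\sg$ pointwise and commutes with $\pr$. So it fixes
$\m=\pr(\End V_\sg)$. The resulting map $C\to\Gamma$ is injective by Schur's lemma.

Let $\gamma\in\Gamma$. The twist of $V$ by $\gamma$ has a highest weight $\nu$ of the same
length as $\mu$. Since $\gamma$ fixes $\mu\in\ag$, the largest eigenvalues of $\mu$ in the two
modules agree. Thus $(\mu|\nu)=(\mu|\mu)$ and $\nu=\mu$. Hence $\gamma$ is the conjugation by
some $c\in N$ commuting with $\m$. The projector $p_\mu$ onto the highest weight line is a
polynomial in the operator $\mu$, so we can normalize $c$ by $cp_\mu=p_\mu c=p_\mu$.

For $s\in\SL_2$ the element $c_s=s^{-1}cs$ also commutes with $\m$, and so it multiplies $p_\mu$
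by a scalar. This scalar is an eigenvalue of $c$ depending continuously on $s$, so it equals
$1$. The space $\End U$ is spanned by the products $Xp_\mu Y$ with $X,Y\in\Ur(\ag)$. Hence
$c_sB=Bc_s=B$ for all $B\in\End U$. By Lemma~\ref{lem:comp} the operators $sBs^{-1}$ span
$\End V_\sg$, which contains $p$. Thus $c\in C$.

Now let $\rg=0$ and $c\in C$. The map $s\mapsto scs^{-1}c^{-1}$ takes $\SL_2$ to the finite
group $C\cap G$, so $c$ commutes with $\sg$. Therefore $\Gamma$ acts on $\g^f$ and on
$\Wc=\Vc(\g^f)$. The action is faithful because $e$ and $\g^f$ generate $\g$. Since
$c\iota=\iota$ and $\pi c=\pi$, the substitution $A\mapsto cAc^{-1}$ does not change $D$.
\end{proof}

\begin{lem}\label{lem:irr}
Let $M_0$ be a subspace of a finite-dimensional $\g$-module $M$. The $K$-span of the vectors
$\nabla^ky$ with $y\in M_0$ and $k\geqslant0$ equals $K\ot\Ur(\g)M_0$.
\end{lem}

\begin{proof}
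The span $Y$ is $\nabla$-stable. Take its basis $y_1,\dots,y_s$ in reduced echelon form with
respect to a basis of $M$. The pivot coordinates of $y_i'$ vanish, so
\[
y_i'=-Ay_i+\sum_k(Ay_i)_k\,y_k,
\]
where $(\cdot)_k$ is the $k$-th pivot coordinate. Suppose that some coordinate of some $y_i$
depends on a variable $v_j^{(r)}$, and take the largest such $r$. The derivative of this
coordinate depends on $v_j^{(r+1)}$, while the right hand side does not. So all $y_i$ are
constant, and $Y=K\ot M_1$ with $M_0\subset M_1\subset\Ur(\g)M_0$. The inclusion $AM_1\subset Y$
shows that $M_1$ is stable under $f$ and $\g^e$, which generate $\g$.
\end{proof}

We will use Demazure's theorem \cite{de}. For a proper parabolic subgroup $P\subset G$, the Lie
algebra of $\Aut(G/P)$ is $\g$, with three exceptions. In these, $P$ is the maximal parabolic
subgroup attached to $\om_1$ in type $C_n$, to $\om_n$ in type $B_n$ ($n\geqslant2$), or to
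$\om_1$ in type $G_2$. The Lie algebra is then $\sll_{2n}$, $\oa_{2n+2}$ or $\oa_7$,
respectively, and it contains $\g$ as a maximal subalgebra.

\begin{prop}\label{prop:fin}
If $\Gamma$ is finite, then $K_V=K^\Gamma$.
\end{prop}

\begin{proof}
We have $\rg=0$, so $K_V\subset K^\Gamma$ by Lemma~\ref{lem:C}.

We first settle the case where $\mu$ is a multiple of one of the three exceptional weights above
and $\dim U=1$. Then $\ag=\CC\mu$ is central in $\g_0$, so the centralizer of $\sg$ in $\g$
commutes with $\m$ and must be zero. Thus $f$ is distinguished. Moreover, the node of $\mu$ has
a nonzero label. In type $G_2$ this forces $f$ to be principal. In type $B_n$ all Jordan blocks
of $f$ in $\CC^{2n+1}$ have odd size, and the eigenvalue $0$ of $h$ is simple, so $f$ is
principal. In type $C_n$ there is a unique largest Jordan block, and $\m$ lies in its symplectic
Lie algebra. So $\m$ commutes with the symplectic Lie algebra of the remaining blocks, and $f$
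is principal again. Now Theorem~\ref{thm:ef}(a) gives $K_V=K$, and there is nothing more to
prove. We exclude this case from now on.

Let $a\in K\setminus K_V$. The differential ring $K\ot_{K_V}K$ is reduced, so the nonzero
element $a\ot1-1\ot a$ lies outside some minimal prime ideal. In characteristic zero such ideals
are differential. We obtain a differential field $F$ and differential embeddings
$\varphi_1,\varphi_2:K\to F$ which agree on $K_V$ and differ at $a$. Put $A_i=\varphi_i(A)$ and
$\nabla_i=\di+A_i$. We will prove that
\begin{equation}\label{conj}
A_2=c\,A_1c^{-1}\qquad\text{for some }c\in C.
\end{equation}
Then $\varphi_1$ and $\varphi_2$ agree on $K^\Gamma$, so $a\notin K^\Gamma$, as required. Note
that Lemma~\ref{lem:irr} holds for $\nabla_i$ over $F$, because ranks do not change under field
extensions.

\smallskip\noindent
{\it Step 1. There exists $g\in\GL(F\ot V)$ with $g\nabla_1=\nabla_2\,g$, $g\iota=\iota$ and
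$\pi g=\pi$.}
Consider the $F[\di]$-module homomorphisms
\[
\psi_i:F[\di]\ot U\to F\ot V,\qquad \di^k\ot u\mapsto\nabla_i^ku.
\]
They are surjective by Lemma~\ref{lem:irr}. We have $\pi\psi_1=\pi\psi_2$, because
$\varphi_1(H_k)=\varphi_2(H_k)$. By the same lemma for $V^*$, the kernel of $\pi$ contains no
nonzero $\nabla_i$-stable subspace. So $\ker\psi_i$ is the largest $F[\di]$-submodule contained
in $\ker\pi\psi_i$. Hence $\ker\psi_1=\ker\psi_2$, and we define $g$ by $g\psi_1=\psi_2$.

\smallskip\noindent
{\it Step 2. We have $g\in N(F)$.}
Let $\wt G\subset\GL(V)$ be the algebraic group preserving all subspaces
$\Ur(\g)y\subset V^{\ot k}$ with $y\in U^{\ot k}$ and $k\geqslant1$. It contains $\CC^\times G$.
The operator $g^{\ot k}$ fixes $y$ and intertwines the two connections on $F\ot V^{\ot k}$. So
$g\in\wt G(F)$ by Lemma~\ref{lem:irr}. It suffices to show that the Lie algebra $\wt\g$ of
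$\wt G/\CC^\times$ equals $\g$, for then $\wt G\subset N$.

Let $y\in U^{\ot k}$ be a highest vector for $\g$. The forms of degree $l$ on $\Ur(\g)y$ which
vanish on $Gy$ constitute the annihilator of $\Ur(\g)y^{\ot l}$. Hence $\wt G$ acts on the flag
variety $G\cdot[y]$. For the highest vector $y=v$ of $V$, the action of $\wt G/\CC^\times$ is
faithful. By Demazure's theorem $\wt\g$ is simple, and $\wt\g=\g$ unless $\mu$ is a multiple of
an exceptional weight.

In the latter case we are assuming that $\dim U>1$. So there is a simple root $\al_i$ with
$\al_i(h)=0$ and $\mu(h_i)>0$. If $f_i$ is a root vector for $-\al_i$, then
\[
y=v\ot(v\ot f_iv-f_iv\ot v)\in U^{\ot3}
\]
is a highest vector of weight $3\mu-\al_i$. This weight is positive on $h_i$ and on the
neighboring coroots. So the stabilizer of $[y]$ is not a maximal parabolic subgroup. The simple
Lie algebra $\wt\g$ acts nontrivially on $G\cdot[y]$, and Demazure's theorem gives $\wt\g=\g$.

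\smallskip\noindent
{\it Step 3. We have $g=c+(\text{terms of positive $\ad x$-degree})$ with $c\in C$.}
Let $N$ act on
\[
Z=\Hom(U,V)^{d+1}\oplus\Hom(V,U)^{d+1}
\]
through its action on $V$ only. Both $\iota$ and $\pi$ then have $h$-eigenvalue $d$. For an
indeterminate $t$ consider the points
\[
\tau_i(t)=\Big(\big(t^{2k-d}\,t^h\cdot\nabla_i^k\iota\big)_{k=0}^d,\
\big(t^{2k-d}\,t^h\cdot\nabla_i^k\pi\big)_{k=0}^d\Big),\qquad i=1,2.
\]
Since $A_i-f$ takes values in $\g_{\geqslant0}$, these points lie in $F[t]\ot Z$. At $t=0$ they
have the common value
\[
\tau_0=\Big((f^k\iota)_{k=0}^d,\ \big((-1)^k\pi f^k\big)_{k=0}^d\Big).
\]
By Step~1, the element $g(t)=t^hg\,t^{-h}\in N(F[t,t^{-1}])$ takes $\tau_1(t)$ to $\tau_2(t)$.

The stabilizer of $\tau_0$ in $N$ is the finite group $C$. Choose an orthonormal basis of $U$
and rescale the summands of $Z$, which commutes with $N$. Then $\tau_0$ becomes an orthonormal
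basis of $V_\sg$ followed by the adjoint linear forms. Hence
\[
\langle X\tau_0,\tau_0\rangle=\tr pX-\tr pX=0\qquad\text{for all }X\in\g\oplus\CC.
\]
By the Kempf--Ness theorem \cite{kn}, this implies that the orbit of $\tau_0$ is closed. The
points with closed orbit and finite stabilizer form an open subset $Z^s\subset Z$, and the
reductive group $N$ acts properly on it \cite[Corollary~2.5]{mfk}. Both $\tau_i(t)$ are
$F[[t]]$-points of $Z^s$. The valuative criterion of properness gives $g(t)\in N(F[[t]])$, and
$c=g(0)$ stabilizes $\tau_0$. This is the claim.

\smallskip\noindent
{\it Step 4. Proof of \eqref{conj}.}
By Steps~2 and~3, we have $g=\exp(\nu)\,c$ with $\nu\in F\ot\n$. Then
\[
\nabla_2=\exp(\nu)\,\big(\di+cA_1c^{-1}\big)\exp(-\nu),
\]
and both $A_2$ and $cA_1c^{-1}$ lie in $f+F\ot\g^e$. Suppose that $\nu\ne0$, and let $\nu_j$ be
its lowest nonzero component. Comparing the terms of degree $j-1$, we find that $[\nu_j,f]$
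takes values in $\g^e\cap[f,\g]=0$. This contradicts the injectivity of $\ad f$ on $\n$. So
$\nu=0$ and \eqref{conj} holds.
\end{proof}

\begin{thm}\label{thm:field}
We have $K_V=K$ if and only if the group $\Gamma$ is trivial.
\end{thm}

\begin{proof}
If $\Gamma$ is trivial, apply Proposition~\ref{prop:fin}. If $\Gamma$ is nontrivial and
$\rg=0$, then $K_V\ne K$ by Lemma~\ref{lem:C}. It remains to treat the case $\rg\ne0$. We will
construct a nonzero derivation of $\Wc$ which annihilates $\Wc_V$.

The Lie algebra $\rg+\sg$ is $*$-stable, hence reductive, and $\rg$ is its $*$-stable ideal. So
we can write $e=\bar e+\tilde e$, $x=\bar x+\tilde x$ and $f=\bar f+\tilde f$, where the barred
elements lie in $\rg$ and the others commute with $\rg$. This gives two commuting actions of
$\sll_2$, the first possibly trivial, which preserve the decomposition $\g=\rg\oplus\rg^\perp$.
We claim that if $\rg^\perp$ has an irreducible constituent of spin $k$ for the first action and
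spin $l$ for the second, then $k\leqslant l$.

Consider the subalgebra $\qg=\{X\in\g\ |\ X\iota=0,\ \pi X=0\}$. It contains $\n$, and $\rg$ is
the largest $\sg$-submodule contained in $\qg$. Hence $\qg^\perp$ is an $\rg$-stable subspace of
$\g_{\geqslant0}$ which generates $\rg^\perp$ as an $\sg$-module. Its projection to the isotypic
component of type $(k,l)$ is therefore nonzero, stable under the first $\sll_2$, and contained
in $\g_{\geqslant0}$. This projection contains an eigenvector of $\ad\bar x$ with the eigenvalue
$-k$. Thus $l-k\geqslant0$, as claimed.

As a module over $\CC[\bar f,\tilde f]$, such a constituent is
$\CC[\bar f,\tilde f]/(\bar f^{\,2k+1},\tilde f^{\,2l+1})$. The kernel of $\tilde e$ is spanned
by $1,\bar f,\dots,\bar f^{\,2k}$. Since $k\leqslant l$, this kernel is complementary to the
image of $\bar f+\tilde f$. Consequently
\[
S=\rg^{\,\bar e}\oplus(\rg^\perp)^{\tilde e}
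\]
is a graded complement to $[f,\g]$. Apply Proposition~\ref{prop:slice} with this $S$, and write
$A=f+\bar q+\tilde q$ according to the two summands. For $\xi=\bar f+\bar q\in\Wc\ot\rg$ we have
\[
\xi'+[A,\xi]=\bar q^{\,\prime}+[\tilde q,\xi]\in\Wc\ot S.
\]
So there is a derivation $\delta$ of $\Wc$ commuting with $\di$ such that
$\delta A=\xi'+[A,\xi]$. It is nonzero because $\rg^{\,\bar e}\ne0$. Since $\xi\iota=0$ and
$\pi\xi=0$, Lemma~\ref{lem:gauge} with $\la=0$ gives $\delta(D^{-1})=0$. Thus $\delta$
annihilates $K_V$ but not $K$.
\end{proof}

If $f$ is not even, then the involution of $\g$ acting on $\g_j$ by $(-1)^{2j}$ is a nontrivial
element of $\Gamma$. So in this case no irreducible representation has any of the three
generation properties. For principal $f$ the field $K_V$ can be described for all $V$.

\begin{cor}\label{cor:field}
If $f$ is principal, then $\Gamma$ is the group of diagram automorphisms fixing $\mu$, and
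$K_V=K^\Gamma$. In particular, $K_V=K$ for every nontrivial irreducible representation in types
$B$, $C$, $G_2$, $F_4$, $E_7$ and $E_8$.
\end{cor}

\begin{proof}
Spin $1$ occurs in $\g$ exactly once and $(\mu|h)>0$, so $\m\supset\sg$. An automorphism fixing
$\sg$ preserves $\h$ and permutes the simple root components of $e$ and of $f$. Hence it is a
diagram automorphism, and it fixes $\m$ exactly when it fixes $\mu$. Now apply
Proposition~\ref{prop:fin}.
\end{proof}

\begin{example}
The criteria show that (i) implies (ii) and (ii) implies (iii) for the three properties listed
in the Introduction. Neither implication can be reversed, even for principal $f$. For
$\g=\sll_7$ we have $c_1=6$, and the first equation \eqref{rec} with $m=3$ gives $z_2=0$. So for
$V=\Lambda^2\CC^7$ the coefficient $w_4$ has no linear term and $\Wc_V\ne\Wc$, whereas
$\Bc_V=\Wc$ by Corollary~\ref{cor:pva}. For $\g=\oa_5$ the weight $\mu=\om_1+2\om_2$ is
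proportional to $h$. Here $\Bc_V\ne\Wc$, whereas $K_V=K$ by Corollary~\ref{cor:field}.
\end{example}

\begin{thebibliography}{99}

\bibitem{bfofw}
J. Balog, L. Feh\'er, L. O'Raifeartaigh, P. Forg\'acs and A. Wipf,
{\it Toda theory and $\Wc$-algebra from a gauged WZNW point of view},
Ann. Physics {\bf 203} (1990), 76--136.

\bibitem{bw}
P. Bowcock and G. M. T. Watts, {\it On the classification of quantum $W$-algebras},
Nuclear Phys. B {\bf 379} (1992), 63--95.

\bibitem{cm}
D. H. Collingwood and W. M. McGovern, {\it Nilpotent orbits in semisimple Lie algebras},
Van Nostrand Reinhold, New York, 1993.

\bibitem{de}
M. Demazure, {\it Automorphismes et d\'eformations des vari\'et\'es de Borel},
Invent. Math. {\bf 39} (1977), 179--186.

\bibitem{dskv:cw}
A. De Sole, V. G. Kac and D. Valeri,
{\it Classical $\Wc$-algebras and generalized Drinfeld--Sokolov bi-Hamiltonian systems within
the theory of Poisson vertex algebras}, Comm. Math. Phys. {\bf 323} (2013), 663--711.

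\bibitem{dskv:st}
A. De Sole, V. G. Kac and D. Valeri,
{\it Structure of classical (finite and affine) $\Wc$-algebras},
J. Eur. Math. Soc. {\bf 18} (2016), 1873--1908; arXiv:1404.0715.

\bibitem{dskv:gl}
A. De Sole, V. G. Kac and D. Valeri,
{\it Classical affine $\Wc$-algebras for $\gl_N$ and associated integrable Hamiltonian
hierarchies}, Comm. Math. Phys. {\bf 348} (2016), 265--319; arXiv:1509.06878.

\bibitem{dskv:cl}
A. De Sole, V. G. Kac and D. Valeri,
{\it Classical affine $\Wc$-algebras and the associated integrable Hamiltonian hierarchies for
classical Lie algebras}, Comm. Math. Phys. {\bf 360} (2018), 851--918; arXiv:1705.10103.

\bibitem{ds}
V. G. Drinfeld and V. V. Sokolov, {\it Lie algebras and equations of Korteweg--de Vries type},
J. Soviet Math. {\bf 30} (1985), 1975--2036.

\bibitem{dy}
E. B. Dynkin, {\it Semisimple subalgebras of semisimple Lie algebras\/} and
{\it Maximal subgroups of the classical groups},
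Amer. Math. Soc. Transl. Ser. 2, {\bf 6} (1957), 111--244 and 245--378.

\bibitem{fot}
L. Feh\'er, L. O'Raifeartaigh and I. Tsutsui,
{\it The vacuum preserving Lie algebra of a classical $\Wc$-algebra},
Phys. Lett. B {\bf 316} (1993), 275--281.

\bibitem{fg}
E. Frenkel and B. Gross, {\it A rigid irregular connection on the projective line},
Ann. of Math. {\bf 170} (2009), 1469--1512.

\bibitem{iim}
D. Ide, K. Ito and S. Miyazaki,
{\it Free field realization of $\Wc$-algebra associated with exceptional Lie algebras},
arXiv:2609.14345.

\bibitem{ka}
R. E. Kalman, {\it Mathematical description of linear dynamical systems},
J. SIAM Control Ser. A {\bf 1} (1963), 152--192.

\bibitem{kn}
G. Kempf and L. Ness, {\it The length of vectors in representation spaces},
in: Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. {\bf 732}, Springer, 1979,
233--243.

\bibitem{ko}
B. Kostant, {\it The principal three-dimensional subgroup and the Betti numbers of a complex
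simple Lie group}, Amer. J. Math. {\bf 81} (1959), 973--1032.

\bibitem{mr}
A. I. Molev and E. Ragoucy, {\it Classical $\Wc$-algebras in types $A$, $B$, $C$, $D$ and $G$},
Comm. Math. Phys. {\bf 336} (2015), 1053--1084; arXiv:1403.1700.

\bibitem{mfk}
D. Mumford, J. Fogarty and F. Kirwan, {\it Geometric invariant theory}, third edition,
Springer, Berlin, 1994.

\end{thebibliography}

\end{document}
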